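\documentclass[12pt]{article}
\usepackage{a4,fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cinf}{\mathrm C^\infty}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\JointSpec}{JointSpec}
\DeclareMathOperator{\Div}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\textbf{The joint spectrum of a quantum toric system\\
without microlocal analysis}}
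\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Charles, Pelayo and
V\~u Ng\d{o}c on quantum toric integrable systems: to all orders in the
semiclassical parameter, the joint spectrum is a smooth deformation of
the set of lattice points of the momentum polytope. The complex structure
need not be invariant, and the operators need not be self-adjoint. The
proof rests on integration by parts and on the spectral gap of the Kodaira
Laplacian. It uses no Fourier integral operators, no Bergman kernel
asymptotics, and no quantization of reduced spaces.
\end{abstract}

\section{Introduction}

This paper contains a new proof of the main theorem of Charles, Pelayo and
V\~u Ng\d{o}c \cite{CPV}, which computes the joint spectrum of a
\emph{quantum toric integrable system} modulo $\cO(k^{-\infty})$. We obtain
approximate joint eigenvectors by multiplying the monomials of a toric
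variety by one common amplitude and projecting onto the quantum space. The
amplitude solves a linear equation, and the construction is uniform up to
the boundary of the polytope.

\subsection*{Spectral theory of toric systems}

Lattices in the joint spectrum of commuting operators were studied by Colin
de Verdi\`ere \cite{CdV} for pseudodifferential operators, and by Charles
\cite{Ch03} for Toeplitz operators. The global result of \cite{CPV} has
three ingredients. A model system is obtained from a Bargmann space by the
theorem that quantization commutes with reduction. A unitary Fourier
integral operator carries the given system to the Hilbert space of the
model. The symbolic and functional calculus of Toeplitz operators is then
used to reach a normal form by an infinite sequence of conjugations.

Shorter arguments, due to Pelayo, Polterovich and V\~u Ng\d{o}c
\cite{PPV,PV}, show that the joint spectrum determines the polytope. They
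do not locate the individual eigenvalues, and we know of no earlier proof of
Theorem~\ref{theo:main} other than that of \cite{CPV}.

\subsection*{Joint spectrum}

Let $(M,\omega,\mu:M\to\R^n)$ be a \emph{symplectic toric manifold}. Thus
$M$ is compact, connected and of dimension $2n$, and the Hamiltonian flows
of $\mu_1,\dots,\mu_n$ define an effective action of $\R^n/\Z^n$. The image
$\Delta=\mu(M)$ is a convex polytope with non-empty interior. Let $\cL$ be
a \emph{prequantum bundle}, that is, a Hermitian line bundle with a unitary
connection $\nabla$ of curvature $-\ii\omega$. Let $j$ be a
\emph{compatible} complex structure, so that $\omega(\cdot,j\cdot)$ is a
K\"ahler metric.

We write $\cH_k$ for the space of $j$-holomorphic sections of $\cL^k$, and
$\Pi$ for the orthogonal projector of $\mathrm L^2(M,\cL^k)$ onto $\cH_k$,
the measure being that of Liouville. A \emph{Toeplitz operator} is a
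sequence of endomorphisms of the spaces $\cH_k$ of the form
\[
T=\Pi f(\cdot;k)\Pi+\cO(k^{-\infty}),
\]
where $f(\cdot;k)$ has an asymptotic expansion $f_0+k^{-1}f_1+\cdots$ in
$\Cinf(M)$ and the remainder is measured in operator norm. Its
\emph{principal symbol} is $f_0$. The \emph{joint spectrum} of commuting
operators $T_1,\dots,T_n$ consists of the $\lambda\in\C^n$ for which the
operators $T_p-\lambda_p$ have a common non-zero null vector. For sequences
of sets, $A_k=B_k+\cO(k^{-\infty})$ means that their Hausdorff distance is
$\cO(k^{-N})$ for every $N$. Finally, fix any vertex $v$ of $\Delta$ and put
\[
\Lambda_k=v+\tfrac{2\pi}{k}\Z^n,\qquad \Delta_k=\Delta\cap\Lambda_k .
\]

\begin{theorem}[Joint Spectral Theorem, {\cite[Theorem 1.1]{CPV}}]
\label{theo:main}
With $(M,\omega,\mu,\cL,j)$ as above, let $T_1,\dots,T_n$ be commuting
Toeplitz operators with principal symbols $\mu_1,\dots,\mu_n$. There are
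smooth maps $g(\cdot;k):\R^n\to\C^n$, with a $\Cinf$-asymptotic expansion
$g(\cdot;k)=\Id+k^{-1}g_1+k^{-2}g_2+\cdots$, such that
\[
\JointSpec(T_1,\dots,T_n)=g(\Delta_k;k)+\cO(k^{-\infty}).
\]
For large $k$ all joint eigenvalues are simple. If the joint spectrum is
real, in particular if the $T_p$ are self-adjoint, then $g$ and its
coefficients can be chosen with values in $\R^n$.
\end{theorem}

The statement in \cite{CPV} has a real map $g$, and so presupposes a
spectrum which is real modulo $\cO(k^{-\infty})$. The proof below gives a
real $g$ under that assumption as well. Replacing $T_1$ by
$T_1+\ii k^{-1}$ shows that complex values are needed in general.

\subsection*{Isospectrality}

The inverse spectral result of \cite{CPV} follows at once.

\begin{cor}[Isospectral Theorem]\label{cor:iso}
In the situation of Theorem~\ref{theo:main}, the joint spectrum converges
to $\Delta$ in the Hausdorff distance. Consequently it determines
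$(M,\omega,\mu)$ up to a symplectomorphism respecting the momentum maps.
\end{cor}

\subsection*{Method}

The manifold $M$ has a second compatible complex structure $j'$ which is
invariant under the torus. Its quantum space $\cH'_k$ has a basis
$(e_\ell)$ indexed by $\Delta_k$. We look for a function $a(\cdot;k)$,
independent of $\ell$, such that
\[
T_p\,\Pi(ae_\ell)=g^p(\ell;k)\,\Pi(ae_\ell)+\cO(k^{-\infty}).
\]
Three observations make this possible without any kernel asymptotics.
First, every vector field is the sum of a field of type $(1,0)$ for $j$ and
a field of type $(0,1)$ for $j'$. Hence, between the two projectors, all
derivatives can be integrated away. Second, a projector placed next to a
Toeplitz operator may be replaced by a polynomial in the Laplacian. Third,
antiholomorphic derivatives lower the energy, and this forces
$\Pi:\cH'_k\to\cH_k$ to be invertible.

These facts are proved in Section~\ref{sec:two}, and the basis $(e_\ell)$ is
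constructed in Section~\ref{sec:model}. We find $a$ and $g$ in
Section~\ref{sec:normal} and read off the spectrum in
Section~\ref{sec:spectrum}. Section~\ref{sec:remarks} lists the results we
quote and the ideas we borrow.

\section{Two complex structures}\label{sec:two}

In this section $j$ and $j'$ are any two compatible complex structures on a
compact prequantized manifold. Primed objects refer to $j'$. Throughout the
paper $k$ is large. Functions and vector fields are smooth, complex valued,
and independent of $k$ unless the contrary is indicated. The letter $C$
denotes constants independent of $k$. For a function $a$, set
\[
V(a)=\Pi a\Pi':\cH'_k\to\cH_k .
\]

\subsection*{The Laplacian}

Let $\Box=k^{-1}\bar\partial^*\bar\partial$ be the rescaled Kodaira
Laplacian of $j$ on sections of $\cL^k$. It is elliptic and non-negative,
with kernel $\cH_k$. We use two classical consequences of the
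Bochner--Kodaira formula \cite[Sections 1.4 and 1.5]{MM}: for some $c>0$,
\begin{equation}\label{eq:gap}
\|\nabla u\|^2=k\langle(2\Box+n)u,u\rangle,\qquad
\operatorname{Spec}\Box\subset\{0\}\cup[c,\infty).
\end{equation}
For $s\in\cH_k$ we have $\bar\partial(as)=\bar\partial a\otimes s$, so the
gap bounds $(1-\Pi)a\Pi$. Taking adjoints,
\begin{equation}\label{eq:off}
\|\Pi a(1-\Pi)\|\leq Ck^{-1/2}\|a\|_{\mathrm C^1}.
\end{equation}

Give the \emph{monomial} $k^\nu a\nabla_{Y_1}\cdots\nabla_{Y_m}$, where
$\nu\in\Z$, the \emph{weight} $m+2\nu$. For $d\in\Z$, let $\cD^d$ be the
space of finite sums of monomials of weight at most $d$. Then
$\cD^d\cD^{d'}\subset\cD^{d+d'}$ and $[\cD^d,a]\subset\cD^{d-1}$. We also
have
\begin{equation}\label{eq:curv}
\nabla_Y^*=-\nabla_{\bar Y}-\Div\bar Y,\qquad
[\nabla_Y,\nabla_{Y'}]=\nabla_{[Y,Y']}-\ii k\,\omega(Y,Y').
\end{equation}
In particular $\cD^d$ is stable under formal adjoints.

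Multiply local orthonormal frames of $T^{0,1}_jM$ by real cutoff functions
whose squares add up to $1$. This gives finitely many vector fields
$W_\alpha$ such that
\[
k\Box=\sum_\alpha\nabla_{W_\alpha}^*\nabla_{W_\alpha},\qquad
W=\sum_\alpha\ii\,\omega(W,\bar W_\alpha)\,W_\alpha
\quad\text{for all }W\in T^{0,1}_jM.
\]
So $\Box\in\cD^0$. Since $\omega$ vanishes on $T^{1,0}_jM$ and on
$T^{0,1}_jM$, the relations \eqref{eq:curv} give
\begin{equation}\label{eq:ladder}
[\Box,\nabla_Y]=\pm\nabla_Y+E_Y,
\end{equation}
with the sign $+$ if $Y$ has type $(1,0)$ and the sign $-$ if $Y$ has type
$(0,1)$. Here $E_Y\in\cD^0$ is a sum of monomials with at most two
derivatives.

\subsection*{Removing derivatives and projectors}

\begin{lemma}\label{lem:parts}
If $D\in\cD^d$, then $\Pi D\Pi'=V(b)$ for a finite sum
$b=\sum_{2\nu\leq d}k^\nu b_\nu$ with $b_\nu\in\Cinf(M)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a monomial, and we argue by induction on its
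number $m$ of derivatives. For $m=0$ there is nothing to prove. Otherwise
$D=k^\nu\nabla_YE$, where $E$ is a product of $m-1$ derivatives.

The form $-\ii\omega(Y,\bar Y)$ is positive definite on $T^{1,0}_jM$ and
negative definite on $T^{0,1}_{j'}M$, so these two bundles are
complementary. Write $Y=Z+W'$ accordingly. We have $\nabla_{W'}\Pi'=0$, and
the adjoint of $\nabla_{\bar Z}\Pi=0$ is $\Pi\nabla_Z=-\Pi\Div Z$. Therefore
\[
\Pi\nabla_YE\,\Pi'=\Pi\bigl([\nabla_{W'},E]-(\Div Z)E\bigr)\Pi'.
\]
By \eqref{eq:curv}, the operator in parentheses is a sum of monomials of
weight at most $m$, each with fewer than $m$ derivatives.
\end{proof}

The lemma holds in particular when the two complex structures coincide.
Applying this case to $D^*D$, once for $j$ and once for $j'$, we get
\begin{equation}\label{eq:bound}
\|D\Pi\|+\|D\Pi'\|=\cO(k^{d/2})\qquad\text{for }D\in\cD^d.
\end{equation}

\begin{lemma}\label{lem:poly}
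For every $D\in\cD^0$ and every $N$ there is a polynomial $Q$, independent
of $k$, such that $Q(0)=1$ and
\[
\Pi D\Pi=\Pi D\,Q(\Box)+\cO(k^{-N}).
\]
\end{lemma}

\begin{proof}
Let $E\in\cD^d$ be a monomial whose vector fields have pure type for $j$.
Let $\kappa$ be the number of those of type $(1,0)$ minus the number of
those of type $(0,1)$. By \eqref{eq:ladder},
$[\Box,E]-\kappa E\in\cD^{d-1}$. As $\Box\Pi=0$, this gives
\[
(\Box-\kappa)E\,\Pi\in\cD^{d-1}\Pi .
\]
Such monomials span $\cD^d$, and $\Box$ preserves $\cD^{d-1}\Pi$. Hence each
element of $\cD^d\Pi$ is sent into $\cD^{d-1}\Pi$ by a product of factors
$\Box-\kappa$. Repeating this $2N$ times, we obtain a non-zero real
polynomial $R$ with $R(\Box)D^*\Pi\in\cD^{-2N}\Pi$. After multiplication by
a constant, $R(x)=x^mQ(x)$ with $m\geq0$ and $Q(0)=1$. Since
$\Pi Q(\Box)=\Pi$, the gap and \eqref{eq:bound} give
\[
\|(Q(\Box)-\Pi)D^*\Pi\|=\|(1-\Pi)Q(\Box)D^*\Pi\|
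\leq c^{-m}\|R(\Box)D^*\Pi\|=\cO(k^{-N}).
\]
The lemma follows by taking adjoints.
\end{proof}

\subsection*{Invertibility}

\begin{prop}\label{prop:inv}
\begin{enumerate}[\rm(i)]
\item If $a_0$ vanishes nowhere and $a(\cdot;k)=a_0+\cO(k^{-1})$ uniformly
on $M$, then $V(a)$ is invertible for large $k$, and $\|V(a)^{-1}\|\leq C$.
\item If $b\in\Cinf(M)$ and $\|V(b)\|\to0$, then $b=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P_\lambda$ be the spectral projector of $\Box$ for the interval
$[0,\lambda]$. It has finite rank, and $P_0=\Pi$. In Steps 1 and 2 the
constants may depend on $\lambda$.

\step{1} Let $\lambda\geq\frac12$ and $W=W_\alpha$. Clearly
$\|\nabla_WP_\lambda\|\leq(\lambda k)^{1/2}$. We claim that the part
\[
S=(1-P_{\lambda-1/2})\nabla_WP_\lambda
\]
of this operator is bounded independently of $k$.

By \eqref{eq:ladder}, $(\Box+1)\nabla_W=\nabla_W\Box+E_W$, so that
\[
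S=(\Box+1)^{-1}S\,\Box P_\lambda
+(1-P_{\lambda-1/2})(\Box+1)^{-1}E_WP_\lambda .
\]
The first term has norm at most $\frac{\lambda}{\lambda+1/2}\|S\|$. For the
second, one integration by parts and the identity in \eqref{eq:gap} give
\[
|\langle E_Wu,w\rangle|\leq C\|(\Box+1)^{1/2}u\|\,\|(\Box+1)^{1/2}w\|,
\]
so this term has norm at most $C$. Hence $\|S\|\leq C$.

\step{2} For $s\in\cH'_k$, put $\varepsilon(s)=\|\Pi s\|+k^{-1/2}\|s\|$. We
show by induction on $\lambda=0,\frac12,1,\dots$ that, for every $d$ and
every $D\in\cD^d$,
\begin{equation}\label{eq:low}
\|P_\lambda Ds\|\leq Ck^{d/2}\varepsilon(s)\qquad\text{for all }s\in\cH'_k.
\end{equation}
For $\lambda=0$, Lemma~\ref{lem:parts} gives
$\Pi Ds=\Pi b\Pi s+\Pi b(1-\Pi)s$ with $\|b\|_{\mathrm C^1}=\cO(k^{d/2})$,
and we conclude by \eqref{eq:off}.

Let $\lambda\geq\frac12$ and $u=Ds$. The gap gives
$\|P_\lambda u\|\leq\|\Pi u\|+c^{-1}\|P_\lambda\Box u\|$, and $\|\Pi u\|$
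has just been estimated. Moreover
$kP_\lambda\Box u=\sum_\alpha(\nabla_{W_\alpha}P_\lambda)^*\nabla_{W_\alpha}u$.
By Step 1,
\[
k\|P_\lambda\Box u\|\leq C\sum_\alpha
\Bigl(k^{1/2}\|P_{\lambda-1/2}\nabla_{W_\alpha}Ds\|
+\|\nabla_{W_\alpha}Ds\|\Bigr).
\]
Now $\nabla_{W_\alpha}D\in\cD^{d+1}$. We apply the induction hypothesis to
the first term and \eqref{eq:bound} to the second. Both are at most
$Ck^{1+d/2}\varepsilon(s)$, which proves \eqref{eq:low}.

\step{3} By \eqref{eq:bound}, $\langle\Box s,s\rangle\leq C_0\|s\|^2$ on
$\cH'_k$. Fix an integer $\lambda\geq2C_0$. Then
$\|P_\lambda s\|^2\geq\frac12\|s\|^2$, and \eqref{eq:low} with $D=1$ gives
$\|s\|\leq C\varepsilon(s)$. Thus $\|s\|\leq C\|\Pi s\|$ for large $k$.
Exchanging $j$ and $j'$ shows that $\dim\cH_k=\dim\cH'_k$. So $V(1)$ is
invertible, with bounded inverse. This implies (i), since by \eqref{eq:off}
\[
\Pi a_0^{-1}\Pi\,V(a)=V(1)+\cO(k^{-1/2}).
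\]

For (ii), the relation $\Pi b\Pi\,V(1)=V(b)+\cO(k^{-1/2})$ shows that
$\|\Pi b\Pi\|\to0$. Given $x\in M$, choose a local holomorphic frame $t$ of
$\cL$ whose norm has a non-degenerate maximum at $x$. This is possible
because the curvature is positive. Let $\chi$ be a cutoff function with
small support, equal to $1$ near $x$. The sections
$u_k=\chi t^k/\|\chi t^k\|$ concentrate at $x$, and $\|\bar\partial u_k\|$
is exponentially small. By the gap $\|u_k-\Pi u_k\|\to0$, whence
$b(x)=\lim\langle\Pi b\Pi u_k,u_k\rangle=0$.
\end{proof}

\section{The invariant model}\label{sec:model}

From now on $M$ is toric. We take the following standard facts from
Delzant's work \cite{De}; see also \cite{Gu}.

\begin{itemize}
\item[(T1)] The fibers of $\mu$ are the orbits, and those over the vertices
are fixed points. Near each orbit there are coordinates
$(z,\theta,I)\in\C^m\times(\R/\Z)^{n-m}\times\R^{n-m}$ in which, up to an
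affine change of its values, $\mu=(|z_1|^2,\dots,|z_m|^2,I)$.
\item[(T2)] There is an invariant compatible complex structure $j'$. The
action extends to a $j'$-holomorphic action of $(\C^*)^n$, which is free and
transitive on $M^\circ=\mu^{-1}(\operatorname{int}\Delta)$. The complement
of $M^\circ$ is a divisor.
\end{itemize}

We fix this $j'$. Define $X_p$ by $\mathrm d\mu_p=\omega(\cdot,X_p)$, and
introduce the Kostant--Souriau operators on $\Cinf(M,\cL^k)$,
\[
K_p=\mu_p+\tfrac1{\ii k}\nabla_{X_p},\qquad 1\leq p\leq n.
\]
By \eqref{eq:curv},
\begin{equation}\label{eq:K}
[K_p,a]=\tfrac1{\ii k}X_pa,\qquad
[K_p,\nabla_Y]=\tfrac1{\ii k}\nabla_{[X_p,Y]},\qquad\text{hence}\quad
[K_p,\cD^d]\subset\cD^{d-2}.
\end{equation}
In particular the operators $K_1,\dots,K_n,\mu_1,\dots,\mu_n$ all commute.

\begin{prop}\label{prop:model}
The space $\cH'_k$ has an orthonormal basis $(e_\ell)_{\ell\in\Delta_k}$
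such that $K_pe_\ell=\ell_pe_\ell$ for all $p$.
\end{prop}

\begin{proof}
The operators $\ii k(K_p-v_p)$ generate an action of $\R^n$ on $\cL^k$. It
covers the action on $M$ and preserves the metric and, by \eqref{eq:K}, the
connection. An element of $\Z^n$ therefore acts by a constant scalar. This
scalar is $1$, because the generators vanish on the fiber over the fixed
point $\mu^{-1}(v)$. So the torus acts unitarily on $\cH'_k$, which is an
orthogonal sum of joint eigenspaces with eigenvalues in $\Lambda_k$.

The action on $\cL^k$ extends holomorphically to $(\C^*)^n$. For
$\ell\in\Lambda_k$, consider the $j'$-holomorphic sections over $M^\circ$
which satisfy $K_ps=\ell_ps$, that is,
\begin{equation}\label{eq:weight}
\nabla_{X_p}s=\ii k(\ell_p-\mu_p)s,\qquad1\leq p\leq n.
\end{equation}
These are the sections transforming by a given character of $(\C^*)^n$. By
(T2) they form a line, spanned by a nowhere vanishing section $s_\ell$. It
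remains to show that $s_\ell$ extends holomorphically to $M$ if and only if
$\ell\in\Delta$.

Suppose that $s_\ell$ extends. At a maximum of $|s_\ell|$ we have
$\nabla s_\ell=0$, by holomorphy. There \eqref{eq:weight} gives $\mu=\ell$,
so $\ell\in\Delta$.

Suppose that $\ell\in\operatorname{int}\Delta$, and pick
$x\in\mu^{-1}(\ell)$. For $\xi\in\R^n$, the gradient of
$\langle\mu,\xi\rangle$ is $Y_\xi=-j'\sum_p\xi_pX_p$. By holomorphy and
\eqref{eq:weight},
\[
Y_\xi\log|s_\ell|=k\langle\ell-\mu,\xi\rangle .
\]
This is non-positive along the forward trajectory of $Y_\xi$ from $x$. By
(T2) these trajectories meet every torus orbit in $M^\circ$. Hence
$|s_\ell|\leq|s_\ell(x)|$, and $s_\ell$ extends by Riemann's theorem.

Suppose finally that $\ell\in\partial\Delta$. Choose a level $k_0$ and a
point $\ell_0\in\Lambda_{k_0}\cap\operatorname{int}\Delta$. For each
$m\geq0$, the section $s_\ell^m\otimes s_{\ell_0}$ solves \eqref{eq:weight}
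at level $mk+k_0$ for the interior point $(mk\ell+k_0\ell_0)/(mk+k_0)$, so it
extends. Thus $s_\ell$ is meromorphic on $M$. It has no pole, since a pole
would persist in $s_\ell^m\otimes s_{\ell_0}$ for large $m$.
\end{proof}

For a function $\gamma$ on $\R^n$, we define the endomorphism $\gamma(K)$ of
$\cH'_k$ by $\gamma(K)e_\ell=\gamma(\ell)e_\ell$. We also need the following
Poincar\'e lemma along the orbits.

\begin{lemma}\label{lem:average}
Let $\rho_1,\dots,\rho_n\in\Cinf(M)$ satisfy $X_p\rho_q=X_q\rho_p$ for all
$p,q$. Then there are $b\in\Cinf(M)$ and a smooth map $\gamma:\R^n\to\C^n$
such that $\rho_p=\gamma^p(\mu)+X_pb$ for all $p$.
\end{lemma}

\begin{proof}
Expand $\rho=(\rho_1,\dots,\rho_n)$ in a Fourier series for the torus
action: $\rho=\sum_{m\in\Z^n}\rho^m$, with $X_p\rho^m=2\pi\ii m_p\rho^m$.
The terms decrease rapidly in every $\mathrm C^N$ norm. The hypothesis says
that $m_p\rho_q^m=m_q\rho_p^m$. Hence the smooth function
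\[
b=\sum_{m\neq0}\frac{m_1\rho_1^m+\dots+m_n\rho_n^m}{2\pi\ii|m|^2}
\]
satisfies $X_pb=\rho_p-\rho_p^0$.

The map $\rho^0$ is invariant, so it factors through $\mu$. In the
coordinates of (T1), its restriction to real $z$ is even in each of
$z_1,\dots,z_m$. By Whitney's theorem on even functions \cite{Wh,Sc}, this
restriction is a smooth function of $(z_1^2,\dots,z_m^2,I)$. Thus $\rho^0$
is a smooth function of $\mu$ near each orbit, and a partition of unity on
$\R^n$ provides $\gamma$.
\end{proof}

\section{Normal form}\label{sec:normal}

Let $\cV$ be the space of sequences of maps $A:\cH'_k\to\cH_k$ with the
following property: for each $N$, we have $A=V(a)+\cO(k^{-N})$ for some
polynomial $a$ in $k^{-1}$ with coefficients in $\Cinf(M)$. By
Proposition~\ref{prop:inv}(ii), there is exactly one function $\sigma(A)$
such that $\|A-V(\sigma(A))\|\to0$. It is the constant term of $a$ whenever
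$N\geq1$, and we call it the \emph{symbol} of $A$. If it vanishes, then
$kA\in\cV$. By Lemma~\ref{lem:parts}, $\Pi D\Pi'\in\cV$ for $D\in\cD^0$, and
its symbol vanishes if $D\in\cD^{-1}$.

Let $T_1,\dots,T_n$ be as in Theorem~\ref{theo:main}, and set
\[
\delta_pA=k(T_pA-AK_p).
\]

\begin{lemma}\label{lem:symbol}
There are functions $r_1,\dots,r_n$ on $M$ such that, for all $A\in\cV$ and
$\gamma\in\Cinf(\R^n)$, the sequences $A\gamma(K)$ and $\delta_pA$ belong to
$\cV$, and
\[
\sigma(A\gamma(K))=\gamma(\mu)\,\sigma(A),\qquad
\sigma(\delta_pA)=(-\ii X_p+r_p)\,\sigma(A).
\]
\end{lemma}

\begin{proof}
Both operations are linear and multiply norms by at most $Ck$. It is
therefore enough to treat $A=V(a)$ with $a\in\Cinf(M)$.

The operators $K_p-\mu_p$ belong to $\cD^{-1}$, and
$(K-\mu)^\alpha e_\ell=(\ell-\mu)^\alpha e_\ell$ for every multi-index
$\alpha$. For $m\geq1$, put
\[
D=\sum_{|\alpha|<m}\frac{(\partial^\alpha\gamma)(\mu)}{\alpha!}
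(K-\mu)^\alpha\ \in\ \gamma(\mu)+\cD^{-1}.
\]
Taylor's formula and \eqref{eq:bound} give, uniformly in $\ell\in\Delta_k$,
\[
\|\gamma(\ell)e_\ell-De_\ell\|
\leq C\sum_{|\alpha|=m}\|(K-\mu)^\alpha e_\ell\|=\cO(k^{-m/2}).
\]
As $\#\Delta_k=\cO(k^n)$, we get
$V(a)\gamma(K)=\Pi aD\Pi'+\cO(k^{(n-m)/2})$. Since $m$ is arbitrary, this
proves the assertions about $A\gamma(K)$.

Now fix $N\geq1$. Lemma~\ref{lem:parts}, applied to $K_p-\mu_p$ with both
complex structures equal to $j$, shows that
\[
T_p=\Pi(K_p+k^{-1}f)\Pi+\cO(k^{-N-1})
\]
for a polynomial $f$ in $k^{-1}$ with smooth coefficients. We replace the
right-hand projector by a polynomial $Q(\Box)$, using Lemma~\ref{lem:poly},
and commute this polynomial past $K_p$. As $\Pi Q(\Box)=\Pi$, the result is
\[
T_p\Pi=\Pi(K_p+k^{-1}E)+\cO(k^{-N-1}),\qquad
E=k[K_p,Q(\Box)]+fQ(\Box).
\]
By \eqref{eq:K}, $E\in\cD^0$ and $k[K_p,a]=-\ii X_pa$. Since $K_p$ preserves
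$\cH'_k$, it follows that
\[
\delta_pV(a)=V(-\ii X_pa)+\Pi Ea\Pi'+\cO(k^{-N}).
\]
As $N$ is arbitrary, $\delta_pV(a)\in\cV$. To find its symbol, take $N=1$
and set $r_p=\sigma(\Pi E\Pi')$, which does not depend on $a$. We have
$[E,a]\in\cD^{-1}$, so \eqref{eq:off} and \eqref{eq:bound} give, modulo
$\cO(k^{-1/2})$,
\[
\Pi Ea\Pi'\equiv\Pi aE\Pi'\equiv\Pi a\Pi\,E\Pi'
\equiv\Pi a\Pi\,V(r_p)\equiv V(ar_p).\qedhere
\]
\end{proof}

\begin{theorem}[Normal form]\label{theo:normal}
There are smooth maps $a(\cdot;k):M\to\C$ and $g(\cdot;k):\R^n\to\C^n$, with
$\Cinf$-asymptotic expansions $a_0+k^{-1}a_1+\cdots$ and
$\Id+k^{-1}g_1+\cdots$, such that $a_0$ vanishes nowhere and
\[
T_pV(a)=V(a)\,g^p(K;k)+\cO(k^{-\infty}),\qquad1\leq p\leq n.
\]
\end{theorem}

\begin{proof}
Given $a_0,\dots,a_{N-1}$ and $g_1,\dots,g_N$, write
\[
a^{(N)}=\sum_{\nu=0}^{N-1}k^{-\nu}a_\nu,\qquad
\Phi_p^{N}A=\delta_pA-\sum_{\nu=1}^Nk^{1-\nu}A\,g_\nu^p(K).
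\]
The $T_p$ commute, and so do the functions of $K$. Hence the maps
$\delta_1,\dots,\delta_n$ of $\cV$ commute with one another, and the same is
true of $\Phi_1^N,\dots,\Phi_n^N$. We choose the coefficients inductively so
that
\begin{equation}\label{eq:ind}
\Phi_p^NV(a^{(N)})\in k^{-N}\cV,\qquad1\leq p\leq n.
\end{equation}

\step{1} Taking symbols in $\delta_p\delta_qV(1)=\delta_q\delta_pV(1)$ gives
$X_pr_q=X_qr_p$. By Lemma~\ref{lem:average}, $r_p=g_1^p(\mu)+X_pb$ for
suitable $g_1$ and $b$. Put $a_0=\mathrm e^{-\ii b}$. Whatever the later
coefficients are, Lemma~\ref{lem:symbol} now reads
\begin{equation}\label{eq:gauge}
\sigma(A)=a_0\psi\quad\Longrightarrow\quad
\sigma(\Phi_p^NA)=-\ii a_0X_p\psi .
\end{equation}
The case $\psi=1$ gives \eqref{eq:ind} for $N=1$.

\step{2} Assume \eqref{eq:ind}. Write $\Phi_p^NV(a^{(N)})=k^{-N}B_p$ and
$\sigma(B_p)=a_0\rho_p$. Then $\Phi_p^NB_q=\Phi_q^NB_p$, so
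$X_p\rho_q=X_q\rho_p$ by \eqref{eq:gauge}. Lemma~\ref{lem:average} gives
$\rho_p=g_{N+1}^p(\mu)+X_pb$ for suitable $g_{N+1}$ and a new function $b$.
Put $a_N=-\ii a_0b$. Then
\[
k^N\Phi_p^{N+1}V(a^{(N+1)})
=B_p+\Phi_p^NV(a_N)-V(a^{(N+1)})\,g_{N+1}^p(K)
\]
has symbol $a_0\bigl(\rho_p-X_pb-g_{N+1}^p(\mu)\bigr)=0$. This is
\eqref{eq:ind} for $N+1$.

\medskip
By Borel's lemma there exist $a$ and $g$ with these coefficients. By
\eqref{eq:ind}, $T_pV(a)-V(a)g^p(K;k)=\cO(k^{-N})$ for every $N$.
\end{proof}

\section{Joint spectrum and isospectrality}\label{sec:spectrum}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $a$ and $g$ from Theorem~\ref{theo:normal}, and write
$g(\ell)=g(\ell;k)$. By Proposition~\ref{prop:inv}(i), the commuting
operators $S_p=V(a)^{-1}T_pV(a)$ are defined for large $k$ and satisfy
\[
S_p=g^p(K;k)+\cO(k^{-\infty}).
\]
They have the same joint spectrum as the $T_p$. All estimates below are
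uniform in $\ell$.

\step{1} Let $u=\sum u_\ell e_\ell$ be a unit joint eigenvector of the
$S_p$, with joint eigenvalue $\lambda$. Then
\[
\min_{\ell\in\Delta_k}|g(\ell)-\lambda|^2
\leq\sum_\ell|g(\ell)-\lambda|^2|u_\ell|^2
=\sum_p\|(g^p(K;k)-S_p)u\|^2=\cO(k^{-\infty}).
\]
So every joint eigenvalue lies within $\cO(k^{-\infty})$ of $g(\Delta_k)$.

\step{2} Let $\beta(z)=z_1^2+\dots+z_n^2$. For $\ell\neq\ell'$ in $\Delta_k$
we have $g(\ell')-g(\ell)=\ell'-\ell+\cO(k^{-1}|\ell'-\ell|)$, and therefore
\begin{equation}\label{eq:sep}
|\beta(g(\ell')-g(\ell))|\geq\tfrac12|\ell'-\ell|^2\geq k^{-2}.
\end{equation}
Fix $\ell$, and consider $B=\sum_p(S_p-g^p(\ell))^2$. Its matrix in the
basis $(e_{\ell'})$ has size $\cO(k^n)$. Up to $\cO(k^{-\infty})$ it is
diagonal, with entries $\beta(g(\ell')-g(\ell))$. By \eqref{eq:sep}, the
Gershgorin disc of index $\ell$ is disjoint from all the others, so it
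contains an eigenvalue of $B$. This eigenvalue is $\cO(k^{-\infty})$.

The $S_p$ preserve the corresponding eigenspace, so they have a joint
eigenvector in it. Its joint eigenvalue $\lambda$ satisfies
$\beta(\lambda-g(\ell))=\cO(k^{-\infty})$. By Step 1,
$\lambda=g(\ell')+\cO(k^{-\infty})$ for some $\ell'$, and \eqref{eq:sep}
forces $\ell'=\ell$. So every $g(\ell)$ lies within $\cO(k^{-\infty})$ of a
joint eigenvalue.

\step{3} Steps 1 and 2 prove the formula for the joint spectrum. By
\eqref{eq:sep}, the joint eigenvalues found in Step 2 are pairwise distinct.
There are $\#\Delta_k=\dim\cH_k$ of them, so they exhaust the joint spectrum
and are simple. If they are real, or merely real modulo $\cO(k^{-\infty})$,
then $\operatorname{Im}g=\cO(k^{-\infty})$ on $\Delta_k$, and we may replace
$g$ by its real part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
The polytope $\Delta$ is the closure of its interior, so
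$\Delta_k\to\Delta$ in the Hausdorff distance. Since $g=\Id+\cO(k^{-1})$ on
$\Delta$, the joint spectrum has the same limit. By Delzant's theorem
\cite{De}, $\Delta$ determines $(M,\omega,\mu)$ up to isomorphism.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection*{Results quoted}

The proof of Theorem~\ref{theo:main} relies on the Bochner--Kodaira
estimates \eqref{eq:gap}, on the facts (T1) and (T2), on Whitney's theorem
on even functions, and on the textbook theorems of Riemann, Borel and
Gershgorin. It uses no statement from \cite{CPV}. It does not even use that
a product of Toeplitz operators is a Toeplitz operator \cite{BG}. If $j$ is
itself invariant, one can take $j'=j$, and the proof of
Proposition~\ref{prop:inv} reduces to its last few lines. We have not
treated the variant with half-forms, which is a separate theorem of
\cite{CPV}.

\subsection*{Relation to earlier work}

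The comparison with an invariant complex structure comes from \cite{CPV},
as does the scheme of solving a cohomological equation at each order.
Lemma~\ref{lem:average} is that equation, solved here by Fourier series.
Proposition~\ref{prop:model} is the classical description of the sections of
a line bundle on a toric variety \cite[Section 3.4]{Fu}.

Operators between the quantum spaces of two complex structures were studied
through their Schwartz kernels by Zelditch \cite{Ze}, Charles
\cite{Ch03,Ch07} and Ioos \cite{Io}. Proposition~\ref{prop:inv} and the
formula for $\sigma(\delta_pA)$ are weak forms of results of that theory;
see \cite[Section 3]{Ch07}, where the analogue of $r_p$ is computed. Our
point is that these weak forms suffice and have short direct proofs.

For a single complex structure, Lemma~\ref{lem:parts} is Tuynman's
integration by parts \cite{Tu}, which Andersen \cite{An} also applies to
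operators of higher order. The relation \eqref{eq:ladder} expresses the
Landau level structure studied in \cite{FT,Ch20}. Toeplitz quantization is
related to differential operators acting on holomorphic sections in
\cite{CLL}, and the preprint \cite{Hit} compares the two by means of the
spectral gap and an estimate like \eqref{eq:bound}. In the proof of
Proposition~\ref{prop:inv}, Step 1 follows the perturbation argument of
Davis and Kahan \cite{DK}, and part (ii) uses peak sections as in \cite{Ti}.
We have not seen Lemma~\ref{lem:poly}, or the induction \eqref{eq:low},
elsewhere.

\end{document}
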